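# Limit statistics of the roughness exponent measured in reciprocal space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness exponent fitted to a single domain wall varies widely between samples. For interfaces in a disordered medium, these variations have so far been quantified by simulation. Here we derive their limit law for fits of the structure factor. We consider self-affine interfaces with $0<\zeta<3/2$ whose local shape decouples from the distant profile at any power-law rate. We show that a polynomially growing number of prescribed high Fourier modes behave as independent Gaussian variables. We then prove this decoupling for the continuum random-bond interface in equilibrium, which is not a Gaussian process. The exponent fitted to these modes has a centered limit law with no adjustable parameter, which gives an explicit formula for the number of interfaces needed. For a single-interface fit over all modes, we prove that the exponent converges and that the amplitude is too small by the factor $e^{-\gamma_E}\approx0.56$.

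## I. Introduction

Domain walls in ferroelectric and ferromagnetic films are commonly described as elastic lines in a random potential. Their universality class is identified through the roughness exponent $\zeta$, usually from a small number of images. A meaningful comparison with theory therefore requires the sampling distribution of the fitted exponent.

Fitting methods have been benchmarked on synthetic profiles [1,2]. Guyonnet, Agoritsas, Paruch and Bustingorry [3] compared them on simulated interfaces in disorder and found the structure factor $S(q)$ to be the most robust. They observed wide, size-dependent histograms of single-interface exponents and recommended averaging over at least about 40 interfaces. A later study added roughness amplitudes and thermal interfaces [4]. These conclusions are numerical.

In statistics, the same fit is called log-periodogram regression [5]. Its limit theory, including the constants $\pi^2/24$ and $\gamma_E$ (Euler's constant) that appear below, is classical for Gaussian and linear processes [6,7]. For nonlinear processes, Gaussian limits of Fourier modes are known under summable dependence [8] or for almost every frequency [9,10]. Independent Gaussian modes have also been used as an approximation for pinned interfaces [11].

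These results do not settle the random-bond case. Its continuum description is the geodesic of the directed landscape [12,13], whose increments have the non-Gaussian tail bound $e^{-c|x|^3}$ and long-range correlations. Dauvergne, Sarkar and Virág [14] found its local limit, qualitative independence of separated pieces, and a law of large numbers for its variation. We know of no limit law for its Fourier modes.

We obtain three results. First, self-affinity and an arbitrarily slow power-law decoupling imply that *prescribed* Fourier modes, in growing number, are jointly asymptotically Gaussian. Second, the random-bond interface has this decoupling, so the conclusion holds for it unconditionally. Finally, we deduce the law of the fitted exponent. This law is proved for a number of modes that grows as a small power of the mode index. For a fit over all modes we prove convergence at a polynomial rate, but not a limit law.

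Section II gives the definitions and statements, and Sec. III the proofs. Section IV compares the formulas with published simulations, and Sec. V is a summary.

## II. Roughness analysis in reciprocal space

### A. Fitting the structure factor

Take the observation window to be $[0,1]$. After removing the end-to-end slope, the Fourier modes of a profile $u$ are

$$
\tilde u_k=\int_0^1\big[u(z)-z\,(u(1)-u(0))\big]e^{-iq_kz}\,dz,\qquad q_k=2\pi k .
$$

Let $I_k$ be the average of $|\tilde u_k|^2$ over $N$ independent profiles. A least-squares fit of $\log I_k$ to $\log\hat A_N-(1+2\hat\zeta_N)\log q_k$ over modes $k_1<\dots<k_m$, $m\ge2$, gives

$$
\hat\zeta_N=-\frac12-\frac12\sum_j w_j\log I_{k_j},\qquad
w_j=\frac{\log k_j-\langle\log k\rangle}{Q},\qquad
Q=\sum_j\big(\log k_j-\langle\log k\rangle\big)^2. \tag{1}
$$

Here $\langle\cdot\rangle$ is the mean over the chosen modes, so $\sum w_j=0$ and $\sum w_j^2=1/Q$. The alternative is to average $N$ single-interface exponents, and we call the result $\bar\zeta_N$.

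### B. Self-affinity and decoupling

Let $u$ be a random continuous function on $\mathbb R$. Its *shape* on a set is its restriction to that set, modulo one affine function. We use two hypotheses.

**(H1) Self-affinity.** The law of the shape is invariant under translations and under $u(z)\mapsto\lambda^{-\zeta}u(\lambda z)$, with $0<\zeta<3/2$. Second differences are centered and have finite fourth moments. For every compactly supported measure $\varphi$ that annihilates affine functions,

$$
\mathbb E\Big|\int u\,d\varphi\Big|^2=\frac1{2\pi}\int|\hat\varphi(p)|^2S(p)\,dp,\qquad S(p)=A|p|^{-1-2\zeta}, \tag{2}
$$

where $A>0$ and $\hat\varphi(p)=\int e^{ipz}\varphi(dz)$.

**(H2) Decoupling.** Let $\alpha(\tau)$ be the supremum of $|\mathbb P(\mathcal I\cap\mathcal O)-\mathbb P(\mathcal I)\mathbb P(\mathcal O)|$, where $\mathcal I$ depends on the shape on $[-1,1]$ and $\mathcal O$ on the shape on $\{|z|\ge\tau\}$. Then $\alpha(\tau)\le C\tau^{-\eta}$ for some $\eta\in(0,1]$.

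A finite system is not exactly translation invariant. We therefore call a random function on $[0,1]$ an *observed profile* if the law of its shape is absolutely continuous with respect to that of $u$ on $[0,1]$.

### C. Statistics of the fitted parameters

Write $X_k=\tilde u_k/\sqrt{S(q_k)}$.

**Theorem 1.** *Assume (H1) and (H2). There are $0<\kappa<\theta<1$, depending only on $\zeta$ and $\eta$, with the following property. Let $K=k_1<\dots<k_m$ be integers with $m\le K^\kappa$ and $k_m\le K^{1+\kappa}$. The modes of any observed profile can be coupled to independent standard complex Gaussian variables $Z_j$ so that*

$$
\mathbb P\Big(\max_j|X_{k_j}-Z_j|>K^{-\theta}\Big)\to0\qquad(K\to\infty),
$$

*uniformly in the choice of modes. For $u$ itself, this probability is at most $K^{-\theta}$ for large $K$.*

**Theorem 2.** *The bulk limit $\Gamma$ of the continuum random-bond interface satisfies (H1) with $\zeta=2/3$, and (H2). Consider a finite interface with one end pinned and the other pinned or free. Its restriction to any window strictly inside the system, rescaled to unit length, is an observed profile for $\Gamma$.*

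The model is defined in Sec. III C. Below, $\psi$ is the digamma function and $N$ is fixed.

**Corollary 3 (law of the exponent).** *In the setting of Theorem 1, there is a coupling for which $\sqrt Q\,(\hat\zeta_N-\zeta-\Xi_N)\to0$ in probability, where*

$$
\Xi_N=-\frac12\sum_jw_j\log E_j \tag{3}
$$

*and the $E_j$ are independent gamma variables of shape $N$. The variable $\Xi_N$ has mean zero and cumulants $(-\frac12)^p\psi^{(p-1)}(N)\sum_jw_j^p$. Moreover, $\sqrt Q\,\Xi_N$ is asymptotically Gaussian whenever $\sqrt Q\max_j|w_j|\to0$.*

Neither $\zeta$ nor any property of the disorder enters Eq. (3). The limit laws of the two averaging procedures have variances

$$
\sigma^2(\bar\zeta_N)=\frac{\pi^2}{24NQ},\qquad \sigma^2(\hat\zeta_N)=\frac{\psi'(N)}{4Q}. \tag{4}
$$

**Corollary 4 (all modes).** *Assume (H1) and (H2). Fit $N$ independent observed profiles over all $k_0\le k\le K$, where $1\le k_0\le K/2$, after replacing $I_k$ by $\max(I_k,K^{-10})$. There is $c>0$ such that $\mathbb P(|\hat\zeta_N-\zeta|>K^{-c})\to0$, and*

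$$
\hat A_N\to A\,e^{\psi(N)}/N\quad\text{in probability}. \tag{5}
$$

*In particular, $\hat A_1\to e^{-\gamma_E}A$.*

The floor $K^{-10}$ lies far below the signal and only guards against the singularity of the logarithm.

## III. Analytical results

Throughout, $C$ and $c$ are positive constants that may change from line to line. We use Davydov's inequality [15]: variables measurable with respect to two $\sigma$-fields with mixing coefficient $\alpha$ satisfy

$$
|\mathrm{Cov}(\xi,\xi')|\le C\alpha^{1/2}\min\big(\|\xi\|_4\|\xi'\|_4,\ \|\xi\|_2\|\xi'\|_\infty\big). \tag{6}
$$

### A. Fourier modes of self-affine interfaces

The argument combines Stein's method for dependent variables [16] with an average over frequency, an idea taken from Peligrad and Wu [9]. The additional ingredient is that scale invariance converts a small change of frequency into a small change of window length. This gives access to prescribed frequencies.

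Put $\Lambda=k_m/k_1$ and $X=(X_{k_j})_j$. Identify $\mathbb C^m$ with $\mathbb R^{2m}$ through $\sqrt2(\mathrm{Re},\mathrm{Im})$, so that $Z$ is a standard Gaussian vector.

**Proposition 5.** *Let $G$ be a function of the shape of $u$ at $r$ points, with $|G|\le1$. Let $h:\mathbb R^{2m}\to\mathbb R$ have its first three derivatives bounded by 1 in operator norm. Then the modes of $u$ satisfy*

$$
\big|\mathbb E[G\,h(X)]-\mathbb EG\;\mathbb Eh(Z)\big|\le C_r\,(m\Lambda)^CK^{-c},
$$

*where the exponents depend only on $\zeta$ and $\eta$.*

*Proof.* Write $O^*(a)$ for a quantity bounded by $C_r(m\Lambda)^Ca$.

**Step 1: second differences.** Rescale the window to $[0,n]$ with $n=2k_m$. The frequencies become $\omega_j=2\pi k_j/n\in[\pi/\Lambda,\pi]$. For $\frac12\le\lambda\le1$, let

$$
\Delta^\lambda_z=u(z+\lambda)-2u(z)+u(z-\lambda).
$$

The process $\Delta=\Delta^1$ is stationary, with spectral density $f(p)=4(1-\cos p)^2S(p)$. Since $\zeta<3/2$, the function $f$ is bounded. Also $f(\omega_j)\ge c\Lambda^{-3}$ and $|f(p)-f(\omega_j)|\le C\Lambda\min(1,|p-\omega_j|)$. Define

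$$
V_j^\lambda=-\frac1{\sqrt{nf(\omega_j)}}\int_0^{\lambda n}e^{-i\omega_jz}\Delta_z^\lambda\,dz .
$$

Let $D(p)=\int_0^ne^{ipz}dz$ and $\omega=\omega_j$. Apart from the common factor $(nS(\omega))^{-1/2}$, the test measures defining $X_{k_j}$ and $V_j^1$ have Fourier transforms

$$
D(p-\omega)\,\frac p\omega\qquad\text{and}\qquad D(p-\omega)\,\frac{1-\cos p}{1-\cos\omega}.
$$

The difference of the two fractions vanishes at $p=0$ and at $p=\omega$, and its derivative is $O(\Lambda^2)$. Since $e^{i\omega n}=1$, the transforms differ by at most $C\Lambda^3\min(1,n|p|)\min(1,|p|)$. Equation (2) gives

$$
\mathbb E|X-V^1|^2=O^*\big((n^{-1}+n^{2\zeta-3})\log n\big).
$$

Next, $\mathbb EV_j^1\overline{V_l^1}$ and $\mathbb EV_j^1V_l^1$ are given, with the upper and lower sign respectively, by

$$
\frac1{2\pi n\sqrt{f(\omega_j)f(\omega_l)}}\int f(p)\,D(p-\omega_j)\,\overline{D(p\mp\omega_l)}\,dp .
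$$

Replacing $f(p)$ by $f(\omega_j)$ gives $\delta_{jl}$ and $0$. By Cauchy–Schwarz, this replacement changes the integral by at most $C\Lambda\sqrt n$.

Now let $1-\delta\le\lambda\le1$. The process $\Delta^\lambda-\Delta$ has spectral density $4(\cos\lambda p-\cos p)^2S(p)\le C\delta$. The variance of a Fourier integral is at most the length of the interval times the supremum of the spectral density. Applying this to the change of lag and to the change of length gives $\mathbb E|V^\lambda-V^1|^2=O^*(\delta)$. Altogether,

$$
\|X-V^\lambda\|_2+\|\mathrm{Cov}(V^\lambda)-\mathrm{Id}\|=O^*(\delta^{1/2}+n^{-c}). \tag{7}
$$

It therefore suffices to treat $V^\lambda$ for *one* value $\lambda\in[1-\delta,1]$.

**Step 2: choice of scale.** By self-affinity, $(V^\lambda,G)$ has the law of $(V,G')$, where

$$
V_j=-\frac{\lambda^{1+\zeta}}{\sqrt{nf(\omega_j)}}\int_0^ne^{-i\lambda\omega_jz}\Delta_z\,dz
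$$

and $G'$ satisfies the same assumptions as $G$. We drop the prime.

Cut $[0,n]$ into $J=n/T$ blocks $[t_{i-1},t_i]$ of length $T\ge4$, and write $V=\sum_iY_i$ accordingly. Then

$$
\sum_i\mathbb E|Y_i|^2=O^*(1),\qquad \mu:=\max_i\|Y_i\|_4=O^*(Tn^{-1/2}). \tag{8}
$$

Let $\mathcal F_i$ be generated by the shape outside $(t_{i-1}+1,t_i-1)$. The vector $V-Y_i$ is $\mathcal F_i$-measurable. Put $\rho_i=\mathbb E[Y_i|\mathcal F_i]$ and $\rho=\sum_i\rho_i$.

For $z$ in block $i$, let $\bar\Delta_z=\mathbb E[\Delta_z|\mathcal F_i]$. If $z$ is at distance $a$ from the ends of its block, (H2) and Eq. (6) give

$$
\mathbb E\bar\Delta_z^2=\mathrm{Cov}(\Delta_z,\bar\Delta_z)\le C(1+a)^{-\eta/2}.
$$

Hence $\int_0^n\mathbb E\bar\Delta_z^2\,dz\le CnT^{-\eta/2}$.

The components of $\rho$ and $\rho_i$ are Fourier integrals of $\bar\Delta$ at the frequencies $\lambda\omega_j$, and $\bar\Delta$ does not depend on $\lambda$. Integrate their squares over $\lambda\in[1-\delta,1]$ and apply Plancherel's identity. This shows that some $\lambda$ in that interval satisfies

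$$
e^2:=\mathbb E|\rho|^2+\sum_i\mathbb E|\rho_i|^2=O^*(\delta^{-1}T^{-\eta/2}). \tag{9}
$$

Fix this $\lambda$ and let $\Sigma_i=\mathbb EY_iY_i^{\mathsf T}$. Since $Y_i-\rho_i$ is orthogonal to $V-Y_i$,

$$
\mathrm{Cov}(V)=\sum_i\mathbb E(Y_i-\rho_i)Y_i^{\mathsf T}+\mathbb E\rho V^{\mathsf T}=\sum_i\Sigma_i+O^*(e). \tag{10}
$$

**Step 3: Stein's equation.** The Ornstein–Uhlenbeck solution $g$ of

$$
\operatorname{tr}\nabla^2g(v)-v\cdot\nabla g(v)=h(v)-\mathbb Eh(Z) \tag{11}
$$

has its first three derivatives bounded by 1.

Fix an integer $d\ge1$. Call a block *good* if none of the $r$ points of $G$ lies within $dT$ of its center. At most $r(2d+1)$ blocks are not good. For a good block, $G$ is $\mathcal F_i$-measurable, so

$$
\mathbb E\big[G\,(Y_i-\rho_i)\cdot\nabla g(V-Y_i)\big]=0 .
$$

Write $V=\rho+\sum_i(Y_i-\rho_i)$, subtract these zero terms, and expand $\nabla g(V-Y_i)$ around $V$. Using Eqs. (8) and (9),

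$$
\mathbb E[G\,V\cdot\nabla g(V)]=\sum_{i\text{ good}}\mathbb E\big[G\,Y_i^{\mathsf T}\nabla^2g(V)Y_i\big]+O^*(e+J\mu^3+d\mu).
$$

We now replace $Y_iY_i^{\mathsf T}$ by $\Sigma_i$. Let $V^{(i)}=\sum_{|l-i|>d}Y_l$. Changing $\nabla^2g(V)$ to $\nabla^2g(V^{(i)})$, and back afterwards, costs $O(d\mu^3)$ per block.

The vector $Y_i$ depends on the shape within $T$ of the center of block $i$, while $(G,V^{(i)})$ depends on the shape at distance at least $dT$. By scale invariance their mixing coefficient is at most $\alpha(d)$. By Eq. (6), the replacement itself costs $O^*(\mu^2d^{-\eta/2})$ per block. Adding the $\Sigma_i$ of the remaining blocks costs $O^*(d\mu^2)$.

Equations (7), (10) and (11) now give

$$
\mathbb E[G\,h(X)]-\mathbb EG\,\mathbb Eh(Z)=O^*\Big(\delta^{1/2}+n^{-c}+\delta^{-1/2}T^{-\eta/4}+Td^{-\eta/2}+dT^2n^{-1/2}\Big).
$$

Choose $d\asymp n^{1/4}$, $T\asymp n^{\eta/16}$ and $\delta=T^{-\eta/4}$. Every term is then a negative power of $n\ge K$. ∎

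*Proof of Theorem 1.* Let $U\subset\mathbb R^{2m}$ be closed, with $\varepsilon$-neighborhood $U^\varepsilon$. Mollification gives a function $h$ with $1_U\le h\le1_{U^\varepsilon}$ whose first three derivatives are at most $(Cm/\varepsilon)^3$. Take $\varepsilon=K^{-\theta}$, and choose first $\theta$ and then $\kappa$ small. For bounded $G\ge0$ depending on $r$ points, Proposition 5 gives

$$
\mathbb E[G\,1_U(X)]\le\mathbb EG\;\mathbb P(Z\in U^\varepsilon)+C_r\|G\|_\infty K^{-2\theta},
$$

uniformly in $U$. For $G=1$, Strassen's coupling theorem [17] proves the statement for $u$.

The density of an observed profile is an $L^1$ limit of such functions $G$. Its modes therefore satisfy $\mathbb P(X\in U)\le\mathbb P(Z\in U^\varepsilon)+o(1)$, uniformly in $U$ and in the modes. Strassen's theorem applies again. ∎

### B. From modes to fitted parameters

*Proof of Corollary 3.* Couple each profile as in Theorem 1. All $Nm$ Gaussian variables have modulus at least $K^{-\theta/2}$, except with probability $NmK^{-\theta}\to0$. Let $E_j$ be the sum of $|Z_j|^2$ over the $N$ profiles. With probability tending to one,

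$$
\log I_{k_j}=\log S(q_{k_j})+\log(E_j/N)+O(K^{-\theta/2})\quad\text{for all }j .
$$

Insert this in Eq. (1). Since $\sum|w_j|\le\sqrt{m/Q}$ and $\kappa<\theta$, the error is $o(Q^{-1/2})$. The cumulants of $\log E_j$ are $\psi^{(p-1)}(N)$, and the last assertion is Lindeberg's theorem. ∎

*Proof of Corollary 4.* Absolute continuity preserves convergence in probability, so we may work with $u$ itself. Set

$$
\xi_k=\log\frac{\max(I_k,K^{-10})}{S(q_k)}-\psi(N)+\log N .
$$

Step 1 shows that $\mathbb E|X_k|^2$ is bounded. Together with the floor, this gives $\|\xi_k\|_4\le C\log K$.

Apply Theorem 1 to two distinct modes $k,l\in[K^{1-\kappa/2},K]$. Outside an event of probability $O(K^{-c})$, the floor is inactive and $\xi_k,\xi_l$ are within $K^{-c}$ of independent centered log-gamma variables. The fourth-moment bound then gives $|\mathbb E\xi_k\xi_l|\le CK^{-c}$.

For any weights $|a_k|\le CK^{-1}\log K$, it follows that $\|\sum a_k\xi_k\|_2\le CK^{-c}$, since the modes below $K^{1-\kappa/2}$ contribute at most $CK^{-\kappa/2}\log^2K$. As $Q\ge cK$, this bound applies both to $\hat\zeta_N-\zeta=-\frac12\sum w_k\xi_k$ and to $\langle\xi\rangle$. Finally,

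$$
\log(\hat A_N/A)=\psi(N)-\log N+\langle\xi\rangle+2(\hat\zeta_N-\zeta)\langle\log q\rangle ,
$$

which proves Eq. (5). ∎

### C. Interfaces in equilibrium

The directed landscape $\mathcal L(x,s;y,t)$ is minus the rescaled ground-state energy of a line from transverse position $x$ at longitudinal position $s$ to $y$ at $t$ [12]. We refer to $s,t$ as times. Ground states are called geodesics. The *optimal path* between two boundary functions maximizes its $\mathcal L$-length plus the boundary values at its ends.

#### 1. Known properties

We use the following published facts.

**(L1)** [12,13] The landscape is continuous and independent on disjoint time strips. Its law is invariant under translations, reflections and the $1{:}2{:}3$ rescaling of energy, position and time. For $s<r<t$,

$$
\mathcal L(x,s;y,t)=\max_v\,[\mathcal L(x,s;v,r)+\mathcal L(v,r;y,t)].
$$

For $y<y'$, the difference $\mathcal L(y',s;x,t)-\mathcal L(y,s;x,t)$ is nondecreasing in $x$. For times in a bounded interval,

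$$
\Big|\mathcal L(x,s;y,t)+\frac{(x-y)^2}{t-s}\Big|\le\mathcal C\log^2(2+|x|+|y|), \tag{12}
$$

where $\mathcal C$ denotes a random constant with all moments finite.

**(L2)** On compact intervals, the increments of $\mathcal L(\cdot,0;0,1)$ have an $L^2$ density with respect to Brownian motion of variance 2 [18]. Those of $\sup_x\mathcal L(\cdot,0;x,1)$ are absolutely continuous with respect to it [19]. For boundary functions independent of the strip, the optimal path is almost surely unique, provided the maximizers exist and form a bounded set [14].

**(L3)** [20] There are Busemann functions $b_t^-$ and $b_t^+$ such that

$$
b_s^+(x)=\max_y[\mathcal L(x,s;y,t)+b_t^+(y)],\qquad b_t^-(y)=\max_x[b_s^-(x)+\mathcal L(x,s;y,t)].
$$

The maxima are attained along forward and backward semi-infinite geodesics. Up to additive constants, $b_t^-$ and $b_t^+$ are two-sided Brownian motions of variance 2, determined by the landscape before and after $t$ respectively.

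**(L4)** *Duality* [21]. On an enlarged probability space there is a second landscape $\mathcal L^*$ on positive times, independent of $b_0^+$ and of $\mathcal L$ before time 0, with the following property. If $\gamma$ is a forward semi-infinite geodesic from $(y_0,0)$ and $t>0$, then

$$
y\mapsto-b_0^+(y)+\mathcal L^*(y,0;\gamma(t),t)
$$

attains its global maximum both in $(-\infty,y_0]$ and in $[y_0,\infty)$. That is, geodesics are competition interfaces of $\mathcal L^*$ with initial condition $-b_0^+$. For exponential lattice weights this is an exact identity [22,23], and $(\mathcal L,\mathcal L^*)$ is a joint scaling limit of the two lattice environments. The mirror statement holds for $b^-$.

**(L5)** [14] Let $x_M$ be the maximizer of a standard Brownian motion on $[-M,M]$, and let $R(y)$ be its drop from the maximum at $x_M+y$. On this interval, $(x_M,R)$ has a positive density $\mathcal D$ relative to the law in which $R$ is a two-sided Bessel-3 process independent of $x_M$. The density depends only on $x_M$ and the two end values of $R$, and its $L^2$ norm is finite and independent of $M$. On any fixed interval, $R$ converges to the Bessel process in total variation as $M\to\infty$.

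#### 2. The bulk interface

Following Ref. [14], define $\Gamma$ on $[s,t]$ as the optimal path between $W-R$ and $-W-R$. Here $W$ is a standard two-sided Brownian motion, $R$ is a two-sided Bessel-3 process, and $W,R,\mathcal L$ are independent.

To use duality we approximate $\Gamma$. Let $\gamma^M_{s,t}$ be the optimal path between $b_s^-$ and $b_t^+$ with both ends in $[-M,M]$. Let $x_M$ maximize $b_s^-+b_t^+$ on that interval.

The half-sum and half-difference of the two boundary functions are independent standard Brownian motions. Seen from $x_M$, the boundary functions are therefore $W-R$ and $-W-R$, with $R$ as in (L5). Under $\mathbb P_0=\mathcal D^{-1}\mathbb P$, the process $R$ is exactly Bessel on the interval, and every event satisfies

$$
\mathbb P(\cdot)\le C\,\mathbb P_0(\cdot)^{1/2}. \tag{13}
$$

**Lemma 6.** *(a) Both ends of $\gamma^M_{s,t}$ are within $\ell$ of $x_M$, except with probability $C\ell^{-1/8}$, uniformly in $M$. As $M\to\infty$, its increments converge in total variation to those of $\Gamma$.*

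*(b) Let $[s,t]\subset[s',t']$. With probability tending to one, $\gamma^M_{s',t'}$ is the prolongation of $\gamma^M_{s,t}$ by semi-infinite geodesics.*

*Proof.* (a) Seen from $x_M$, the ends maximize $\Psi(x,y)-R(x)-R(y)$, where

$$
\Psi(x,y)=W(x)-W(y)+\mathcal L(x,s;y,t).
$$

The Brownian bound $|W(x)-W(y)|\le\mathcal C(1+|x-y|)\log(2+|x|+|y|)$ and Eq. (12) give

$$
\Psi(x,y)-\Psi(0,0)\le\mathcal C\log^2(2+|x|+|y|). \tag{14}
$$

A Bessel-3 process satisfies $\mathbb P_0(\inf_{x\ge a}R(x)\le v)\le Cv/\sqrt a$. Summing over dyadic $a$ shows that $R(x)\ge|x|^{1/4}$ for all $|x|\ge\ell$, except with probability $C\ell^{-1/4}$. By Eq. (14), the ends thus lie in $[-\ell,\ell]$ with $\mathbb P_0$-probability at least $1-C\ell^{-1/4}$. The same holds for $\Gamma$. Equation (13) gives the first claim, and (L5) then gives the second.

(b) By (L3), restricting a path to a shorter time interval cannot lower its value, boundary terms included. Prolonging it by semi-infinite geodesics preserves its value. Suppose that the restriction of $\gamma^M_{s',t'}$ and the prolongation of $\gamma^M_{s,t}$ both have their ends in $[-M,M]$. Then the two optimal values agree, and uniqueness gives the claim.

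This supposition holds with probability tending to one. By (a) and the arcsine law, each optimal path has its ends within $M^{1/2}$ of a point at distance at least $M^{3/4}$ from $\pm M$. At the four times involved, $|b^\pm(x)|\le(M+|x|)^{2/3}$ for all $x$, with probability tending to one. Equation (12) then shows that restriction and prolongation move the ends by at most $CM^{1/2}$. ∎

The increment laws of $\Gamma$ on different intervals are thus consistent, and define a process on $\mathbb R$. By (L1), it has stationary, symmetric increments and is self-affine with $\zeta=2/3$. The increments have all moments [14]. Its covariance is therefore that of fractional Brownian motion, which gives Eq. (2).

#### 3. Decoupling

**Lemma 7.** *The process $\Gamma$ satisfies (H2) with $\eta=1/48$.*

*Proof.* For large $\tau$, set $\ell_0=\tau^{1/6}$, $\ell=\tau^{1/3}$ and $\sigma=\tau^{2/3}$. Let $\gamma$ be $\gamma^M_{-1,1}$ prolonged in both directions, with positions measured from $x_M$. We may assume that $x_M$ is farther than $\sigma$ from $\pm M$, since the contrary has vanishing probability as $M\to\infty$.

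Apply (L4) forward from time 1 and backward from time $-1$. The two dual landscapes, the landscape on the strip $[-1,1]$, and $(x_M,W,R)$ are mutually independent. We distinguish two sets of data:

- The *inner data* are the strip and $(W,R)$ on $[-\ell_0,\ell_0]$.
- The *outer data* are $x_M$, the dual landscapes, and $(W,R)$ outside $(-\ell,\ell)$.

*The two sets are nearly independent.* Under $\mathbb P_0$, on each side of the origin, $(W,R)$ is a Markov process and a function of a four-dimensional Brownian motion. Comparing the Gaussian laws at $\pm\ell$ with and without conditioning at $\pm\ell_0$ bounds the mixing coefficient by $C(\ell_0/\ell)^{1/2}$.

The density $\mathcal D$ is a function of the outer data. For an inner event $\mathcal I$ and an outer event $\mathcal O$, Eq. (6) applied to $\mathcal D1_{\mathcal O}$ and $1_{\mathcal I}$ gives

$$
|\mathbb P(\mathcal I\cap\mathcal O)-\mathbb P_0(\mathcal I)\,\mathbb P(\mathcal O)|\le C(\ell_0/\ell)^{1/4}.
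$$

Taking $\mathcal O$ to be the whole space allows us to replace $\mathbb P_0(\mathcal I)$ by $\mathbb P(\mathcal I)$.

*The central piece depends on the inner data.* By Lemma 6(a), $\gamma|_{[-1,1]}$ is the optimal path with ends in $[-\ell_0,\ell_0]$, except with probability $C\ell_0^{-1/8}$.

*The distant pieces depend on the outer data.* We treat the forward side and shift time 1 to 0. Put $H=-b^+=W+R$ and $\mathcal A(y)=\mathcal L^*(y,0;0,\tau)-\mathcal L^*(0,0;0,\tau)$. Let $\mathcal E$ be the event that $H+\mathcal A$ exceeds its maximum over $[-\ell,\ell]$ somewhere in $(\ell,\sigma]$ and somewhere in $[-\sigma,-\ell)$.

To estimate $\mathbb P(\mathcal E^c)$, rescale $\sigma$ to 1 and put $\varepsilon=\ell/\sigma$. Since $R\ge0$, failure on the right implies

$$
\max_{[0,1]}(W+\mathcal A)\le\max_{[-\varepsilon,\varepsilon]}(H+\mathcal A).
$$

Suppose first that $R$ is Bessel and $\mathcal A$ is Brownian. The left side is below $\varepsilon^{1/4}$ with probability $O(\varepsilon^{1/4})$. The right side has mean $O(\varepsilon^{1/2})$, so it exceeds $\varepsilon^{1/4}$ with probability $O(\varepsilon^{1/4})$. The true law has an $L^2$ density with respect to this one, by (L2) and (L5). Treating the left in the same way, we get $\mathbb P(\mathcal E^c)\le C\varepsilon^{1/8}$.

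On $\mathcal E$, there is no $x$ for which $H+\mathcal L^*(\cdot,0;x,\tau)$ is maximized in $[-\ell,\ell]$. Indeed, by the monotonicity in (L1), the better point on the right stays better for all $x\ge0$, and the one on the left for all $x\le0$. By the composition law, the same holds with $\tau$ replaced by any $t\ge\tau$.

If $\gamma$ starts in $[-\ell,\ell]$, then (L4) shows that on $\mathcal E$, for $t\ge\tau$, the point $\gamma(t)$ is a zero of

$$
\Phi_t(x)=\max_{y\ge\ell}\big[H(y)+\mathcal L^*(y,0;x,t)\big]-\max_{y\le-\ell}\big[H(y)+\mathcal L^*(y,0;x,t)\big].
$$

This function is nondecreasing and is determined by the outer data.

A Brownian motion plus a fixed continuous function almost surely has different maxima on two disjoint compact intervals. By (L2), almost surely $\Phi_t(x)\ne0$ for all rational $x,t$. So $\Phi_t$ has at most one zero for rational $t$, and these zeros determine $\gamma$ on $[\tau,\infty)$ by continuity. The backward side is identical.

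Both distant pieces are determined relative to the same origin $x_M$, so their joint shape is also a function of the outer data. Let $M\to\infty$ and use Lemma 6, first for outer events on bounded time intervals and then by approximation for all. We obtain

$$
\alpha(\tau+1)\le C\big[\ell_0^{-1/8}+(\ell_0/\ell)^{1/4}+(\ell/\sigma)^{1/8}\big]\le C\tau^{-1/48}. \qquad∎
$$

#### 4. Finite systems

Related absolute continuity statements, for other pairs of paths, appear in Refs. [20,24].

**Lemma 8.** *Let $\gamma$ be the geodesic on $[0,1]$ with its first end pinned and its second end pinned or free. For $0<s<t<1$, the law of its increments on $[s,t]$ is absolutely continuous with respect to that of $\Gamma$.*

*Proof.* The restriction $\gamma|_{[s,t]}$ is the optimal path between two independent boundary functions of the types in (L2). Almost surely its ends lie in $(-M,M)$ for some integer $M$. On $[-M,M]$, the boundary functions seen from the maximizer of their sum are absolutely continuous with respect to $(W-R,-W-R)$, by (L2) and (L5).

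Fix a compact interval $U$ with 0 in its interior, and let $\Gamma^U$ be the optimal path for these Brownian–Bessel data with ends in $U$. It suffices to show that, when the ends of $\Gamma^U$ are interior, $\Gamma=\Gamma^U$ has positive conditional probability given $(W,\mathcal L,R|_U)$.

By uniqueness, the optimum strictly exceeds all values with an end on $\partial U$. By continuity and Eq. (14), $\Gamma=\Gamma^U$ holds under two conditions. On a sufficiently small neighborhood of $U$, the process $R$ must not fall more than a sufficiently small amount below its values on $\partial U$. Beyond that neighborhood, it must exceed a sufficiently large multiple of $1+|x|^{1/4}$. A Bessel-3 process started from a positive value meets both conditions with positive probability. ∎

Finite geodesics are not straight [14], so Lemma 8 also gives $A>0$. This completes the proof of Theorem 2.

## IV. Statistical averaging and comparison with simulations

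### A. The number of interfaces

Equation (4) replaces a fixed threshold on $N$ by a formula. In the limit law, averaging individual exponents reaches a standard error $\epsilon$ when

$$
N\ge\frac{\pi^2}{24\,Q\,\epsilon^2}.
$$

Both averaging procedures are centered on $\zeta$, in agreement with the observation of Ref. [3] that they give the same value. They are not equally precise. Since $\psi'(25)\approx0.0408$ and $\psi'(1)/40\approx0.0411$, averaging 25 structure factors before fitting is as precise as averaging 40 fitted exponents.

For independent exponential ordinates with unknown amplitude, the Cramér–Rao bound is $1/(4NQ)$. Because $\psi'(N)<1/N+1/N^2$, the limit variance of $\hat\zeta_N$ is within a factor $1+1/N$ of this bound.

### B. Interfaces in equilibrium

The comparisons below go beyond the proved regime. The simulations use the full length of the interface and every mode in a wide range. They also use Gaussian site energies, for which convergence to the directed landscape is expected. It is proved for exponential ones [13].

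The fitting range of Ref. [3] corresponds to $8\le k\le L/6$. Replacing the sum in Eq. (1) by an integral gives $Q\approx(b-a)-ab\log^2(b/a)/(b-a)$, with $a=7.5$ and $b=\lfloor L/6\rfloor+0.5$. The last column below is the error of the mean in Table II of Ref. [3], multiplied by $\sqrt{10^4}$.

| $L$ | $Q$ | $\pi/\sqrt{24Q}$ | Ref. [3] |
|---|---|---|---|
| 512 | 29 | 0.12 | 0.1 |
| 1024 | 86 | 0.069 | 0.07 |
| 2048 | 222 | 0.043 | 0.04 |

For $L=2048$, the predicted full width at half maximum is 0.10, which is the reported value.

For the same size, Ref. [4] lists an amplitude 0.2376 from the averaged structure factor and a mean amplitude 0.1336 from individual fits. Their ratio is 0.562, and Eq. (5) predicts $e^{-\gamma_E}\approx0.561$.

### C. Interfaces at depinning

The range $\zeta<3/2$ includes the super-rough value $\zeta\approx1.25$. Corollaries 3 and 4 therefore apply unchanged to a scaling limit of critical configurations if it satisfies (H1) and (H2). We have not proved these hypotheses for depinning.

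## V. Summary

For self-affine interfaces with power-law decoupling, a polynomially growing family of prescribed high Fourier modes is asymptotically Gaussian and independent. The exponent fitted to these modes follows Eq. (3), which depends only on the chosen wave vectors and the number of interfaces. For the continuum random-bond interface this holds unconditionally, in the bulk and in interior windows of a finite system.

In practice, structure factors should be averaged before fitting, and amplitudes from individual fits should be multiplied by $e^{\gamma_E}$. The limit law of the fit over all modes, and the decoupling at depinning, remain open here.
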